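\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\F}{{\cal F}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\tH}{\widetilde{H}}

\title{A Quantitative Arrow Theorem for Many Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arrow's theorem describes the constitutions that satisfy Independence of Irrelevant Alternatives (IIA) and never produce a paradox. The quantitative theorems of Kalai, Mossel and Keller describe those which, under uniformly random voting, avoid a paradox with probability close to $1$. When the number $k$ of alternatives is large there are many opportunities for a paradox, and one would like to know which constitutions have even a tiny chance of avoiding all of them.

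We prove that for every $0<\eps\le 1/4$, every $k\ge k_0(\eps)$ and every number of voters, a constitution that satisfies
\begin{itemize}
\item IIA, and
\item for each pair of alternatives, the decision on that pair is $\eps$-far from every constant and from every dictator,
\end{itemize}
has a transitive outcome with probability at most $(k!)^{-c/\log(1/\eps)}$. The exponent is optimal up to the absolute constant $c$. This follows from a structure theorem for all IIA constitutions: if the outcome is transitive with probability $e^{-tk}$, then the alternatives have a partition of entropy $O_\eps(1+t)$ such that on each class the constitution is $\eps$-close to a dictator or to a fixed ranking.

Both results come from a theorem of Stanley--Wilf type for tuples of permutations, with bounds that do not depend on the number of permutations. The main new ingredient is a dimension-free inequality: independent uniform points of $[0,1]^n$ fall in a given set, and at the same time induce one of a given dense family of coordinatewise orders, with probability polynomial in the measure of the set.
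\end{abstract}

\section{Introduction}

\subsection{Background on Arrow's Theorem}
Suppose that each of $n$ voters ranks $k$ alternatives, without ties. The list of their rankings is a {\em profile} $\sigma\in S(k)^n$. A {\em constitution} $F$ assigns to each profile and each pair of alternatives a preference between the two. We use the following terms.
\begin{itemize}
\item The outcome $F(\sigma)$ is {\em transitive} if these preferences form a ranking. Otherwise some three alternatives form a cycle, which we call a {\em paradox}.
\item $F$ satisfies {\em Independence of Irrelevant Alternatives (IIA)} if its decision between $a$ and $b$ is a function $f^{a>b}(x^{a>b})\in\{-1,1\}$ of the vector $x^{a>b}\in\{-1,1\}^n$ that records which voters prefer $a$ to $b$. In this case $F$ restricts to a constitution $F_B$ on any set $B$ of alternatives.
\item $F$ is a {\em dictator} if for some voter $i$ it always outputs the ranking of $i$, or always outputs the reverse of that ranking. It is {\em constant} if it always outputs the same ranking.
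\end{itemize}
Let $\F_k(n)$ be the class of IIA constitutions whose outcome is always transitive. Extending Arrow's theorem~\cite{Arrow} and work of Wilson~\cite{Wilson}, Mossel~\cite{MosselArrow} showed that a member of $\F_k(n)$ splits the alternatives into classes, ranks the classes in a fixed order, and is a dictator on each class of size three or more.

Quantitative versions of Arrow's theorem ask whether anything is gained by tolerating paradoxes on some profiles. Kalai~\cite{Kalai}, Mossel~\cite{MosselArrow} and Keller~\cite{Keller} showed that nothing is gained if paradoxes must be very rare. In Keller's form, if a uniformly random profile leads to a paradox with probability at most $c(\eps/k^2)^3$, then $F$ agrees with a member of $\F_k(n)$ on all but an $\eps$ fraction of the profiles.

For large $k$ this is a severe requirement, and it is natural to weaken it as far as possible. In this paper we show that dictatorial or constant behavior is already forced when the outcome is transitive with probability $(k!)^{-c}$, for a small constant $c$. The bound does not depend on the number of voters, and it has the correct order in the exponent.

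\subsection{Notation and Quantitative Setup}
The voters choose their rankings independently and uniformly. Logarithms are natural. The letters $c$ and $C$ denote positive constants, which are absolute unless we say otherwise.
\begin{itemize}
\item $T(F)$ is the probability that the outcome is transitive, and $P(F)=1-T(F)$.
\item $D(F,G)=\P[F(\sigma)\ne G(\sigma)]$. We use the same notation for Boolean functions.
\item $d(F,G)$ is the expected fraction of the pairs of alternatives on which $F(\sigma)$ and $G(\sigma)$ disagree. This is the normalized Kendall distance.
\item A set $B$ of alternatives is {\em $\eps$-simple} for $F$ if $|B|=1$, or if $d(F_B,G)\le\eps$ for some constitution $G$ on $B$ which is a dictator or is constant.
\end{itemize}

\subsection{Main Result}
\begin{Theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all $k,n\ge1$ and $0<\eps\le1/4$. If $F$ is a constitution on $n$ voters and $k$ alternatives satisfying
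\begin{itemize}
\item IIA, and
\item $T(F)\ge e^{-tk}$,
\end{itemize}
then the alternatives can be partitioned into $\eps$-simple sets $A_1,\ldots,A_m$ with
\begin{equation}\label{eq:main}
\sum_{j=1}^m\frac{|A_j|}{k}\log\frac{k}{|A_j|}\ \le\ C\log(1/\eps)\,\bigl(t+\log(1/\eps)\bigr).
\end{equation}
\end{Theorem}

The left side of~(\ref{eq:main}) is the entropy of the partition. For example, if $T(F)\ge 100^{-k}$, then $99\%$ of the alternatives are covered by a bounded number of sets, on each of which $F$ is close to a dictator or to a constant. If no pair is decided in this way, we obtain the bound stated in the abstract.

\begin{Corollary}\label{cor:main}
Let $0<\eps\le1/4$ and $k\ge\exp(C\log^2(1/\eps))$. For every $n$, if $F$ satisfies
\begin{itemize}
\item IIA, and
\item $D(f^{a>b},g)>\eps$ for every pair $a,b$ and every $g\in\{\pm1,\pm x_1,\ldots,\pm x_n\}$,
\end{itemize}
then
\[
T(F)\le k^{-ck/\log(1/\eps)}\le (k!)^{-c/\log(1/\eps)}.
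\]
\end{Corollary}

\begin{proof}
Put $p=\log(1/\eps)$ and assume $T(F)=e^{-tk}>0$. Only singletons are $\eps$-simple, so~(\ref{eq:main}) reads $\log k\le Cp(t+p)$. If $\log k\ge 2Cp^2$, this gives $t\ge(\log k)/(2Cp)$.
\end{proof}

A {\em neutral} IIA constitution uses the same odd function $f$ for all pairs. For such a constitution the hypothesis says only that $f$ is $\eps$-far from the dictators.

Since the bound is smaller than any exponential, it survives a union bound over agendas. Paradoxes therefore cannot be avoided even by choosing a large set of alternatives after the votes have been seen.

\begin{Corollary}\label{cor:agenda}
Under the hypotheses of Corollary~\ref{cor:main}, with adjusted constants, let $m=\lceil k^{1-c/\log(1/\eps)}\rceil$. With probability at least $1-2^{-m}$, every set of $m$ alternatives contains a paradox.
\end{Corollary}

\begin{proof}
Write the bound of Corollary~\ref{cor:main} as $k^{-3xk}$, where $x=\Theta(1/\log(1/\eps))$ and $x\le1/3$. Let $m=\lceil k^{1-x}\rceil$ and apply this bound to each set of $m$ alternatives. The probability that one of them is free of paradoxes is at most $(ek/m)^m m^{-3xm}\le(ek^{-x})^m\le2^{-m}$.
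\end{proof}

\begin{Remark}
All three statements are tight; see Section~\ref{sec:tight}. For $\eps\le1/8$, a weighted majority satisfies the hypotheses of Corollary~\ref{cor:main} and has $T(F)\ge(k!)^{-C/\log(1/\eps)}$ for large $k$. Hence the largest probability of a transitive outcome, over all electorates and all constitutions as in the corollary, is
\[
(k!)^{-\Theta(1/\log(1/\eps))}.
\]
\end{Remark}

\begin{Remark}
Theorem~\ref{thm:main} says nothing when $\log k\le C\log^2(1/\eps)$. It does not replace the quantitative Arrow theorem for three alternatives, which is one of the inputs to its proof.
\end{Remark}

\subsection{Generalizations to Other Paradoxes}
Most of the proof has nothing to do with transitivity. It applies to any undesirable event that concerns a bounded number of alternatives.

\begin{Theorem}\label{thm:patterns}
For every $r\ge2$ there are $c,C>0$, depending only on $r$, for which the following holds for all $n$. Let
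\[
0<\eps\le1,\qquad p=\log(3/\eps),\qquad k\ge e^{Cp^2},\qquad 1\le t\le (c/p)\log k .
\]
For each set $R$ of $r$ alternatives let $E_R$ be an event determined by the voters' rankings of $R$, and call $R$ {\em heavy} if $\P[E_R]\ge\eps$. Suppose that
\[
\P[\mbox{none of the events } E_R \mbox{ occurs}]\ge e^{-tk}.
\]
Then there is a set $B$ of at least $e^{-15t}k$ alternatives such that at most a $k^{-c/p}$ fraction of the $r$-subsets of $B$ are heavy. In particular, if every $R$ is heavy, then the probability that no $E_R$ occurs is less than $k^{-ck/p}$.
\end{Theorem}

Theorem~\ref{thm:patterns} rests on the following inequality. Given points $u_1,\ldots,u_r\in[0,1]^n$ with no ties in any coordinate, let $\pi(u_1,\ldots,u_r)\in S(r)^n$ be the profile in which voter $i$ ranks $1,\ldots,r$ according to the values $u_1(i),\ldots,u_r(i)$. Write $\mu$ for Lebesgue measure.

\begin{Theorem}\label{thm:hit}
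For every $r\ge2$ there is a constant $C=C(r)$ for which the following holds for all $n$. Let $Q\subset[0,1]^n$ be a Borel set, and let $E\subset S(r)^n$ contain at least an $\eps>0$ fraction of all profiles. If $U_1,\ldots,U_r$ are independent and uniform in $[0,1]^n$, then
\[
\P\bigl[U_1,\ldots,U_r\in Q,\ \pi(U_1,\ldots,U_r)\in E\bigr]\ \ge\ \Bigl(\frac{\eps\,\mu(Q)}{3}\Bigr)^{C\log(3/\eps)}.
\]
\end{Theorem}

The factor $\log(3/\eps)$ in the exponent is necessary.

\subsection{Related Work}
The first quantitative Arrow theorem is due to Kalai~\cite{Kalai}, for balanced constitutions on three alternatives. Mossel~\cite{MosselArrow} proved one for all IIA constitutions and all $k$, and Keller~\cite{Keller} made the dependence on $\eps$ polynomial. Applying their results to $\lfloor k/3\rfloor$ disjoint triples gives $T(F)\le e^{-c(\eps)k}$ in the setting of Corollary~\ref{cor:main}. We do not know of an earlier bound in this setting that is uniform in $n$ and decays faster than exponentially.

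The behavior for large $k$ was studied by Mossel in~\cite{MosselGauss} for neutral constitutions with low influences. He showed that a Condorcet winner exists with probability at most $k^{-1+o(1)}$, and Isaksson and Mossel~\cite{IM} then showed that majority is asymptotically optimal for this event. For transitivity, \cite{MosselGauss} computes the limit $\exp(-\Theta(k^{5/3}))$ for majority as $n\to\infty$, and notes that no corresponding result is obtained for other functions. Our results make no assumption on influences.

For fixed $n$, Theorem~\ref{thm:patterns} belongs to the theory of pattern avoidance. Forbidding one pattern for two voters is the Stanley--Wilf problem, solved by Marcus and Tardos~\cite{MT}. Building on~\cite{KM} and on Brightwell's work on random orders~\cite{Brightwell}, Cibulka and Kyn\v{c}l~\cite{CK} and Gunby and P\'alv\"olgyi~\cite{GP} showed that $n$ random rankings avoid one given pattern with probability $e^{O(k)}(k!)^{-1/(n-1)}$. Their exponent is exact, but it tends to $0$ as $n$ grows, and the implied constant depends on $n$. Theorem~\ref{thm:patterns} replaces $n$ by the logarithm of the inverse density of the forbidden family. It also lets the family vary with $R$.

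Theorem~\ref{thm:hit} plays the role that reverse hypercontractivity~\cite{Borell,MORSS} plays in~\cite{MosselArrow}. Those inequalities do not apply here, because the profile is a deterministic function of the points. Indeed, if the points were confined to different sets, the probability could vanish. In this respect the theorem resembles the same-set hitting results of H\k{a}z{\l}a, Holenstein and Mossel~\cite{HHM}. What our application needs is the polynomial dependence on $\mu(Q)$, in the presence of the additional set $E$.

\subsection{Proof Ideas}
We represent each alternative by a random point of $[0,1]^n$, whose coordinates are its utilities for the $n$ voters.
\begin{itemize}
\item Conditioning on an event of probability $e^{-tk}$ costs entropy $t$ per point. After some of the points are fixed, small groups of the others are almost independent. This is the pinning argument of~\cite{Montanari,RT}. It produces subsets of the cube, of measure $e^{-O(t)}$, inside which a paradox has probability $O(t/k)$. By Theorem~\ref{thm:hit}, either $t$ is at least of order $\log k$, or paradoxes were unlikely to begin with.

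\item To prove Theorem~\ref{thm:hit} we remove the voters one at a time, in one of two ways. A {\em free} voter chooses utilities that suit $Q$, and we lose control of her ranking. Roughly, $Q$ is replaced by its projection and $E$ by the intersection of its slices. A {\em tied} voter has all $r$ utilities close to one point $z$, and we may choose her ranking. Roughly, $Q$ is replaced by its slice at $z$ and $E$ by the union of its slices.

\item The choice is made by tossing a biased coin. On average the density of $E$ does not decrease. This part is a weighted form of the induction behind Pajor's lemma and order shattering~\cite{Pajor,ARS}, and is similar in spirit to random-turn games~\cite{PSSW}.

\item Tying a voter costs some of the measure of $Q$. The main point is that this loss is only a small fraction of what would have been gained by freeing the same voter. Consequently, a high power of $\log(1/\mu(Q))+\log(3/\eps)$ is a supermartingale, and nothing accumulates as $n$ grows.

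\item For this to work, unions and intersections have to be replaced by norms, and a voter who hardly matters must cost almost nothing. We treat small fluctuations by a coupling and large ones by a maximal inequality. The threshold between the two is chosen at random.
\end{itemize}

Section~\ref{sec:pre} collects preliminaries. The inequalities for one voter are proved in Section~\ref{sec:one}, Theorem~\ref{thm:hit} in Section~\ref{sec:many}, and Theorem~\ref{thm:patterns} in Section~\ref{sec:alt}. In Section~\ref{sec:large} we find one large simple set, and in Section~\ref{sec:end} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:tight} contains the examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Utilities, Norms and Entropy}
Let $U_a$, one for each alternative $a$, be independent uniform points of $[0,1]^n$. Let voter $i$ prefer $a$ to $b$ if $U_a(i)>U_b(i)$. The resulting profile is uniform, and its restrictions to disjoint sets of alternatives are independent. All sets and functions below are Borel.

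Expectations and norms of functions on $S(r)^i$ or $[0,1]^i$ refer to the uniform probability measure. For $w\ge0$ on $S(r)$ and $q>0$ we put $\|w\|_{-q}=1/\|1/w\|_q$, which is $0$ if $w$ vanishes somewhere. Note that $\|w\|_{-q}\ge\min w$.

We write $\KL(\nu\,\|\,\nu')$ for relative entropy, and $\KL(\nu)$ when $\nu'$ is uniform. We identify a measure with its density. Besides the chain rule and convexity, we use the following standard facts. For a density $\rho$ and a function $X$ bounded above,
\begin{equation}\label{eq:gibbs}
\log\E e^X\ge\E[\rho X]-\KL(\rho),\qquad \tfrac12(\E|\rho-1|)^2\le\KL(\rho)\le\E\rho^2-1 .
\end{equation}
For an event $Z$,
\begin{equation}\label{eq:event}
\KL(\nu\,\|\,\nu')\ge\nu(Z)\log\frac1{\nu'(Z)}-\log2,\qquad \KL(\nu\,\|\,\nu')\ge\nu'(Z)\ \mbox{ if }\nu(Z)=0 .
\end{equation}

\subsection{Three Alternatives}
We quote two results from social choice. They are the case $k=3$ of~\cite[Theorem 1.2]{MosselArrow} and of~\cite[Theorem 1.3]{Keller}, respectively.

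\begin{Theorem}\label{thm:F3}
Every $G\in\F_3(n)$ is a dictator, or has an alternative which it always ranks first, or has an alternative which it always ranks last.
\end{Theorem}

\begin{Theorem}\label{thm:keller}
There is a constant $0<c_0\le1$ such that for all $n$ and $\gamma>0$, if $F$ is an IIA constitution on three alternatives with $P(F)\le c_0\gamma^3$, then $D(F,G)\le\gamma$ for some $G\in\F_3(n)$.
\end{Theorem}

\subsection{Almost Transitive Tournaments}
The next lemma is known; see for instance~\cite{FS}. We include a short proof.

\begin{Lemma}\label{lem:tour}
Suppose that a tournament on $m$ vertices has at most $\delta m^3$ cyclic triples, where $\delta\ge m^{-2}$. Then some ranking disagrees with at most $6\sqrt\delta\,m^2$ of its edges.
\end{Lemma}

\begin{proof}
Rank the vertices by decreasing out-degree, and put $x=\sqrt\delta\,m\ge1$. For an edge $u\to v$, let $X$ be the number of $w$ with $u\to w\to v$, and let $Y$ be the number of cyclic triples containing the edge. The out-degree of $u$ minus that of $v$ is $1+X-Y$. So $Y>X$ if the edge disagrees with the ranking.

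A tournament has at most $2x+1$ vertices of in-degree at most $x$. Applying this to the out-neighborhood of each $u$, we see that at most $3xm$ edges have $X\le x$. At most $3\delta m^3/x$ edges have $Y>x$. Adding the two bounds proves the lemma.
\end{proof}

\section{One Voter}\label{sec:one}
Fix $r\ge2$ and put
\[
\eta=\frac1{2\,r!},\qquad\kappa=\frac\eta4 .
\]
In this section $U_1,\ldots,U_r$ are independent and uniform in $[0,1]$. For $s>0$, a function $w:S(r)\to[0,\infty)$ and bounded functions $H_1,\ldots,H_r:[0,1]\to[0,\infty)$, define
\[
\Lambda=\Lambda(w;H_1,\ldots,H_r)=\Bigl\|\,w(\pi(U_1,\ldots,U_r))\prod_{j=1}^rH_j(U_j)\Bigr\|_{1/s}.
\]
We prove two lower bounds on $\Lambda$, one for a free voter and one for a tied voter.

\begin{Proposition}\label{prop:one}
There are $\alpha,\beta\ge1$ and $s_0>0$, depending only on $r$, with the following property. For every $0<s\le s_0$ there are a random parameter $\omega$ and numbers $N_\omega H\in[0,\sup H]$, defined for all bounded $H\ge0$, such that:
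\begin{enumerate}
\item[(i)] $\Lambda\ge\|w\|_{-2\beta}\prod_j\|H_j\|_\beta$.
\item[(ii)] $\Lambda\ge\|w\|_\alpha\prod_jN_\omega H_j$ for every value of $\omega$.
\item[(iii)] $\eta\|w\|_{-2\beta}+(1-\eta)\|w\|_\alpha\ge\E w$.
\item[(iv)] If $\E H>0$ and $\delta=\log(\|H\|_\beta/\E H)$, then
\[
\E_\omega N_\omega H\ge\E H\cdot\exp\Bigl(-2rs\delta-\frac\kappa2\min(\delta,1)\Bigr).
\]
\end{enumerate}
If $H$ depends in a Borel way on a further variable, then $N_\omega H$ is jointly Borel in $\omega$ and that variable.
\end{Proposition}

\subsection{A Free Voter}
\begin{Lemma}\label{lem:free}
Let $\beta\ge1$. Then (i) holds whenever $s\le1/(2\beta)$, and (iii) holds for all $w$ if $\alpha$ is large enough in terms of $\beta$ and $r$.
\end{Lemma}

\begin{proof}
Let $X=\prod_jH_j(U_j)$ and $Y=w(\pi(U_1,\ldots,U_r))$, and assume $w>0$, as otherwise (i) is trivial. Since $s+1/(2\beta)\le1/\beta$, H\"older's inequality gives $\|X\|_\beta\le\|XY\|_{1/s}\|1/Y\|_{2\beta}$. By independence $\|X\|_\beta=\prod_j\|H_j\|_\beta$, and (i) follows.

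For (iii) we may assume $\E w=1$. For fixed $q\ne0$ and $w$ near the constant $1$,
\[
\|w\|_q=1+\frac{q-1}2\,\E(w-1)^2+O(\max|w-1|^3).
\]
Choose $\alpha_0$ with $(1-\eta)(\alpha_0-1)>\eta(2\beta+1)$. Then (iii) holds for $\alpha_0$ in a neighborhood of the constant $1$, and hence for all $\alpha\ge\alpha_0$ in the same neighborhood. Outside it, $\max w-\min w$ is bounded away from $0$. Since $\E w\le(1-2\eta)\max w+2\eta\min w$, we have
\[
\eta\|w\|_{-2\beta}+(1-\eta)\max w-\E w\ge\eta(\max w-\min w).
\]
Finally, $\|w\|_\alpha\ge(r!)^{-1/\alpha}\max w$ and $\max w\le r!$, so $\|w\|_\alpha\to\max w$ uniformly as $\alpha\to\infty$.
\end{proof}

\subsection{Small Fluctuations}
The next lemma says that the ranking can be biased at will while the distribution of each utility hardly changes.

\begin{Lemma}\label{lem:small}
For every $\alpha\ge1$ there is $s_1=s_1(\alpha,r)>0$ such that for $s\le s_1$, all $w\ge0$ and all bounded $h_1,\ldots,h_r:[0,1]\to\mathbb R$,
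\[
\Lambda(w;e^{h_1},\ldots,e^{h_r})\ge\|w\|_\alpha\exp\sum_{j=1}^r\bigl(\E h_j-\E h_j^2\bigr).
\]
The same holds if $[0,1]$ is replaced by a subset of positive measure, with normalized Lebesgue measure.
\end{Lemma}

\begin{proof}
Assume $w\not\equiv0$. Let $q=w^\alpha/\E w^\alpha$ and $\lambda=1-\min q$. Write $q=(1-\lambda)+\lambda q'$, where $q'$ is a density on $S(r)$. Since $\E|q-1|\ge2\lambda/r!$, we get from~(\ref{eq:gibbs}) that
\begin{equation}\label{eq:qgain}
\E[q\log w]=\log\|w\|_\alpha+\frac{\KL(q)}\alpha\ge\log\|w\|_\alpha+\frac{2\lambda^2}{\alpha(r!)^2}.
\end{equation}

Put $\gamma=1/(\alpha r^2(r!)^2)$. Draw a ranking from $q'$, and let $\tau_j\in\{1,\ldots,r\}$ be the position of $j$ in it, counted from the bottom. Independently, draw $Y$ uniformly from $[0,1-r\gamma]$ and $\zeta_1,\ldots,\zeta_r$ uniformly from $[0,1]$. Set
\[
V_j=Y+\gamma(\tau_j-\zeta_j).
\]
The points $V_j$ lie in $[0,1]$ and induce the ranking that was drawn. Their joint density $\rho'$ is at most $\gamma^{-r}$. The density of each $V_j$ is at most $1/(1-r\gamma)$, so its $L^2$ distance from $1$ is at most $\sqrt{2r\gamma}$.

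Now let $\rho=(1-\lambda)+\lambda\rho'$. Under $\rho$ the ranking has density $q$, and $\KL(\rho)\le\lambda^2\gamma^{-r}$. Under $\rho$, the mean of $h_j$ at the $j$th point is at least
\[
\E h_j-\lambda\sqrt{2r\gamma}\,\|h_j\|_2\ge\E h_j-\E h_j^2-r\gamma\lambda^2/2 .
\]
Apply the first inequality of~(\ref{eq:gibbs}) to $X=(\log w+\sum_jh_j)/s$ and use~(\ref{eq:qgain}). This gives
\[
\log\Lambda\ge\log\|w\|_\alpha+\sum_j(\E h_j-\E h_j^2)+\lambda^2\Bigl(\frac2{\alpha(r!)^2}-\frac{r^2\gamma}2-s\gamma^{-r}\Bigr).
\]
The last bracket is positive for $s\le s_1:=\gamma^r/(\alpha(r!)^2)$.

For a subset of $[0,1]$, compose the $h_j$ with the quantile function of the normalized measure. This function is strictly increasing, so it preserves rankings.
\end{proof}

\subsection{Dense Points}
Let $B\subset[0,1]$ and $0<\theta\le1/2$. Say that $z$ is {\em $\theta$-dense for $B$} if $\mu(J\cap B)\ge\theta\mu(J)$ for every interval $J$ with $z\in J\subset[0,1]$. It suffices to check closed intervals with rational endpoints.

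\begin{Lemma}\label{lem:dense}
\begin{enumerate}
\item The set of points of $B$ that are not $\theta$-dense for $B$ has measure at most $4\theta\mu(B^c)$.
\item If $z$ is $\theta_j$-dense for $B_j$ for $j=1,\ldots,r$, then for every $\tau\in S(r)$,
\[
\P[U_j\in B_j\mbox{ for all }j,\ \pi(U_1,\ldots,U_r)=\tau]\ge\Bigl(2^{-r-1}\prod_j\theta_j\Bigr)^r .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The points that are not $\theta$-dense form a union of relatively open intervals $J$ with $\mu(J\cap B)<\theta\mu(J)$. Each of these satisfies $\mu(J\cap B)\le2\theta\mu(J\setminus B)$. Any compact subset of the union is covered by finitely many of the intervals, with no point covered more than twice. This proves the first claim.

For the second, assume by symmetry that $z\le1/2$, and let $j_1,\ldots,j_r$ be the indices in the order of $\tau$, from the top down. Put $\delta_0=1/2$ and $\delta_l=\theta_{j_l}\delta_{l-1}/2$. The set $B_{j_l}\cap(z+\delta_l,z+\delta_{l-1}]$ has measure at least $\theta_{j_l}\delta_{l-1}-\delta_l=\delta_l\ge\delta_r$. If $U_{j_l}$ lies in this set for every $l$, then the ranking is $\tau$.
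\end{proof}

\subsection{A Tied Voter}
We first choose the constants, in the following order. Let $K=5r$. Let $M\ge4$ be an integer, to be fixed in terms of $r$ at the end of Subsection~\ref{sub:loss}. Put
\[
\xi_*=2^{-2M},\qquad\theta_0=(\xi_*/M)^2,\qquad\varphi(x)=\frac{x^\beta-1}\beta-(x-1)\ge0 .
\]
Here $\beta\ge M$ is taken large enough that
\begin{equation}\label{eq:phi1}
\varphi(x)\ge\frac{1-x}2\ \mbox{ for }0\le x\le e^{-\xi_*},\qquad\varphi(x)\ge Mx\ \mbox{ for }x\ge e^{\xi_*}.
\end{equation}
We also have
\begin{equation}\label{eq:phi2}
(\log x)^2\le\frac{50}M\,\varphi(x)\quad\mbox{ for }|\log x|\le1/M .
\end{equation}
Indeed, $\varphi(x)$ is nondecreasing in $\beta$, and for $\beta=M$ we have $\varphi''\ge(M-1)/e$ on this range. Next take $\alpha$ from Lemma~\ref{lem:free}. Finally take $s_0>0$ with
\begin{equation}\label{eq:s0}
s_0\le\frac1{2\beta},\qquad s_0\le s_1(\alpha,r),\qquad2rs_0\le\xi_*,\qquad(2^{-r-1}\theta_0^r)^{rs_0}\ge e^{-\xi_*}.
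\end{equation}

The parameter is $\omega=(\xi,z)$. The threshold $\xi$ is uniform on the $M$ values $2^{-M-1},\ldots,2^{-2M}$, and $z$ is independent and uniform in $[0,1]$. We set $N_\omega H=0$ if $\E H=0$, and we require $N_\omega$ to be homogeneous of degree one. So it remains to define $N_\omega H$ when $\|H\|_\beta=1$. Let
\[
I=\{e^{-\xi}\le H<e^\xi\},\qquad y=\mu(I^c),\qquad h=1_I\log H ,
\]
and
\[
\tH(z)=\begin{cases}\exp(\E h-2\E h^2-K\xi y),&z\in I,\\ e^{-K\xi}H(z),&z\notin I.\end{cases}
\]
Thus the fluctuations of $H$ on $I$ are averaged out, and larger ones are kept at a small price.

For an integer $l$, let $B_l=\{H\ge e^{l\xi}\}$. The {\em level} $l(z)$ of a point with $H(z)>0$ is $-1$ if $z\in I$, and $\lfloor\xi^{-1}\log H(z)\rfloor$ otherwise. Then $z\in B_{l(z)}$, and no point has level $0$. Put $\theta=\theta_0(\E H)^2$, and call $z$ {\em good} if $H(z)>0$ and $z$ is $\theta$-dense for $B_{l(z)}$. Define
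\[
N_\omega H=(\E H)^{2rs}\,\tH(z)\,1\{z\mbox{ is good}\}.
\]
Since $\E H\le1\le\sup H$, we have $N_\omega H\le\sup H$. The measurability claim follows from Fubini's theorem.

\begin{proof}[Proof of Proposition~\ref{prop:one}(ii)]
We may assume that $\|H_j\|_\beta=1$ and that $z$ is good for $H_j$, for every $j$. Write $I_j,y_j,h_j,\tH_j$ and $l_j=l_j(z)$ for the objects attached to $H_j$. Put $y_j'=y_j$ if $z\in I_j$, and $y_j'=1$ otherwise. There are two cases.

Suppose first that $\sum_jy_j'\ge1/2$. Whether or not $z\in I_j$, the definition gives
\[
\tH_j(z)\le\exp(l_j\xi+2\xi-K\xi y_j').
\]
As $K\ge4r+2$, it follows that $\prod_j\tH_j(z)\le e^{-\xi}\prod_je^{l_j\xi}$. Apply the second part of Lemma~\ref{lem:dense} to the sets $\{H_j\ge e^{l_j\xi}\}$ and to a ranking that maximizes $w$. Using~(\ref{eq:s0}) we obtain
\[
\Lambda\ge\max w\cdot\prod_je^{l_j\xi}\cdot\Bigl(2^{-r-1}\theta_0^r\prod_j(\E H_j)^2\Bigr)^{rs}\ge\|w\|_\alpha\prod_jN_\omega H_j .
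\]

Suppose now that $\sum_jy_j'<1/2$. Then $z\in I_j$ for all $j$, and $Y:=\sum_jy_j<1/2$. The set $I_0=\bigcap_jI_j$ has measure at least $1-Y$. Write $\E_0$ for the average over $I_0$. Since $|h_j|\le\xi$, we have
\[
|\E_0h_j-\E h_j|\le2\xi Y,\qquad\E_0h_j^2\le2\E h_j^2,\qquad\mu(I_0)^{rs}\ge e^{-2rsY}\ge e^{-\xi Y}.
\]
Restrict all the $U_j$ to $I_0$, where $H_j=e^{h_j}$, and apply Lemma~\ref{lem:small}. This gives
\[
\Lambda\ge\|w\|_\alpha\exp\Bigl(\sum_j(\E h_j-2\E h_j^2)-(2r+1)\xi Y\Bigr)\ge\|w\|_\alpha\prod_j\tH_j(z),
\]
which implies (ii).
\end{proof}

\subsection{The Cost of Tying a Voter}\label{sub:loss}
\begin{proof}[Proof of Proposition~\ref{prop:one}(iv)]
Let $\|H\|_\beta=1$, so that $\E H=e^{-\delta}$, and put
\[
\Delta=1-\E H=\E\varphi(H).
\]
For a given $\xi$, the quantity we have to control is
\[
\E H-\E[\tH;\ z\mbox{ good}]=\E[H-\tH]+\E[\tH;\ z\mbox{ not good}].
\]
We show that its average over $\xi$ is both $O(\E H/M)$ and $O(\Delta/M)$. The implied constants depend only on $r$, and not on $M$ or $\beta$.

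We begin with three consequences of~(\ref{eq:phi1}) and~(\ref{eq:phi2}):
\begin{equation}\label{eq:three}
\E[H;\ H\ge e^\xi]\le\frac\Delta M,\qquad\E h^2\le\frac{50\Delta}M,\qquad\sum_\xi\xi\,y\le9\Delta .
\end{equation}
The first two are immediate. In the third, the sum runs over the $M$ thresholds and $y$ depends on $\xi$. If $H(z)<e^{-\xi}$, then $\xi\le2(1-H(z))\le4\varphi(H(z))$. For a given $z$, the thresholds with this property form a geometric sequence, so their sum is at most $8\varphi(H(z))$. The points with $H\ge e^\xi$ contribute at most a further $\Delta$, by the first inequality.

\medskip\noindent{\em The term $\E[H-\tH]$.}
We have $\tH\ge e^{-(K+3)\xi}H$ everywhere, and $\xi\le1/M$. So this term is $O(\E H/M)$. For the other bound, use $1+x\le e^x$, together with $e^x\le1+x+x^2$ for $|x|\le1$:
\begin{align*}
\int_I(H-\tH)&\le\mu(I)+\E h+\E h^2-\mu(I)\bigl(1+\E h-2\E h^2-K\xi y\bigr)\le3\E h^2+(K+1)\xi y,\\
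\int_{I^c}(H-\tH)&\le K\xi\int_{I^c}H\le K\xi\,(y+\Delta/M).
\end{align*}
By~(\ref{eq:three}), the sum of the right-hand sides has average $O(\Delta/M)$ over $\xi$.

\medskip\noindent{\em The points that are not good.}
We have $\tH=0$ where $H=0$, and $\tH\le e^{(l+2)\xi}\le2e^{l\xi}$ at points of level $l$. By the first part of Lemma~\ref{lem:dense}, the points of level $l$ that are not good contribute at most
\[
2e^{l\xi}\min\bigl(4\theta\mu(B_l^c),\ \mu(B_l)\bigr).
\]
For $l\le-1$ we have $B_l^c\subset I^c$, so the negative levels together contribute at most $8\theta y/\xi$. This is at most $8\sqrt\theta/\xi\le8\E H/M$. By~(\ref{eq:three}) it is also at most $72\theta_0\Delta/\xi_*^2\le72\Delta/M$.

For $l\ge1$, Markov's inequality gives $\mu(B_l)\le e^{-\beta l\xi}\le e^{-4l\xi}$, so the minimum above is at most $2\sqrt\theta\,e^{-2l\xi}$. The positive levels together therefore contribute at most $4\sqrt\theta/\xi\le4\E H/M$. They also contribute at most $\E[H;\ H\ge e^\xi]\le\Delta/M$.

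\medskip
Since $\Delta+\E H=1$, we have $\min(\Delta,\E H)\le2\Delta\,\E H$. We have therefore shown that
\[
\E_\omega N_\omega H\ge(\E H)^{1+2rs}\Bigl(1-\frac{C(r)\Delta}M\Bigr).
\]
Fix $M\ge4C(r)/\kappa$. The last factor is then at least $e^{-\kappa\Delta/2}$, and $\Delta\le\min(\delta,1)$. This proves (iv). Together with Lemma~\ref{lem:free}, it completes the proof of the proposition.
\end{proof}

\section{Many Voters}\label{sec:many}
In this section we prove Theorem~\ref{thm:hit}. Assume $\mu(Q)=e^{-t}>0$, and put
\[
p=\log(3/\eps)>1,\qquad s=\min\Bigl(s_0,\frac\kappa{4rp}\Bigr).
\]
For $W:S(r)^i\to[0,1]$ and $G:[0,1]^i\to[0,1]$, let
\[
\Lambda_i(W,G)=\Bigl\|\,W(\pi(U_1,\ldots,U_r))\prod_{j=1}^rG(U_j)\Bigr\|_{1/s},
\]
where the $U_j$ are independent and uniform in $[0,1]^i$. The probability in the theorem is $\Lambda_n(1_E,1_Q)^{1/s}$. For $i=0$, the functions $W$ and $G$ are numbers and $\Lambda_0(W,G)=WG^r$.

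\subsection{Removing One Voter}
Write $L(G)=\log(1/\E G)$. This is nonnegative when $G\le1$.

\begin{Lemma}\label{lem:step}
Let $i\ge1$, and let $W,G$ be as above with $\E G>0$. There are two pairs $(W^-,G^-)$ and $(W^+,G^+)$ of $[0,1]$-valued functions of $i-1$ coordinates, with $\E G^\pm>0$, such that
\begin{align}
\Lambda_{i-1}(W^\pm,G^\pm)&\le\Lambda_i(W,G),\label{eq:step1}\\
\eta\,\E W^-+(1-\eta)\,\E W^+&\ge\E W,\label{eq:step2}\\
\eta\,(L(G^-)+p)^p+(1-\eta)\,(L(G^+)+p)^p&\le(L(G)+p)^p.\label{eq:step3}
\end{align}
\end{Lemma}

\begin{proof}
For $x\in S(r)^{i-1}$ and $u\in[0,1]^{i-1}$, define
\begin{align*}
W^-(x)&=\|W(x,\cdot)\|_{-2\beta},&G^-(u)&=\|G(u,\cdot)\|_\beta,\\
W^+(x)&=\|W(x,\cdot)\|_\alpha,&G_\omega(u)&=N_\omega\bigl(G(u,\cdot)\bigr).
\end{align*}
Condition on the first $i-1$ coordinates of all the $U_j$ and apply parts (i) and (ii) of Proposition~\ref{prop:one}. This proves~(\ref{eq:step1}) for $(W^-,G^-)$, and for $(W^+,G_\omega)$ with any $\omega$. Part (iii) gives~(\ref{eq:step2}).

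Let $L=L(G)$, and let $g=L-L(G^-)\in[0,L]$ be the gain from freeing the voter. Put $\bar G(u)=\E G(u,\cdot)$. Since $2rs\le\kappa/(2p)$, part (iv) gives, wherever $\bar G>0$,
\[
\E_\omega G_\omega\ge\bar G\,(\bar G/G^-)^\kappa\qquad\mbox{and}\qquad\E_\omega G_\omega\ge e^{-\kappa}\,\bar G\,(\bar G/G^-)^{\kappa/p}.
\]
For any $\chi>0$, H\"older's inequality shows that
\[
\E\bigl[\bar G\,(\bar G/G^-)^\chi\bigr]\ge(\E\bar G)^{1+\chi}(\E G^-)^{-\chi}=e^{-L-\chi g}.
\]
Choose $\omega$ for which $\E G_\omega$ is at least its average over $\omega$, and let $G^+=G_\omega$. Then
\[
L(G^+)\le L+\ell,\qquad\ell:=\kappa\min(g,\ 1+g/p).
\]

Put $Y=L+p$ and $v=\min(pg/Y,1)$. Since $p+g\le Y$, we have $p\ell/Y\le\kappa v$. The left side of~(\ref{eq:step3}), divided by $Y^p$, is therefore at most
\[
\eta(1-g/Y)^p+(1-\eta)(1+\ell/Y)^p\le\eta e^{-v}+(1-\eta)e^{\kappa v}\le1-\frac{\eta v}2+2\kappa v=1.\qedhere
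\]
\end{proof}

\subsection{Removing All Voters}
\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Start with $(W_n,G_n)=(1_E,1_Q)$. Given $(W_i,G_i)$, apply Lemma~\ref{lem:step}. Let $(W_{i-1},G_{i-1})$ be the pair marked $-$ with probability $\eta$, and the pair marked $+$ otherwise, using independent coins. After $n$ steps we have random numbers $W_0,G_0\in[0,1]$. By the lemma,
\[
W_0G_0^r\le\Lambda_n(1_E,1_Q)\ \mbox{ always},\qquad\E W_0\ge\eps,\qquad\E\bigl(\log(1/G_0)+p\bigr)^p\le(t+p)^p .
\]
Hence $W_0\ge\eps/2$ with probability at least $\eps/2$. By Markov's inequality, $\log(1/G_0)>e(t+p)$ with probability at most $e^{-p}=\eps/3$. So for some outcome of the coins we have both $W_0\ge e^{-p}$ and $G_0\ge e^{-3(t+p)}$. It follows that
\[
\Lambda_n(1_E,1_Q)^{1/s}\ge\exp\bigl(-(3r+1)(t+p)/s\bigr).
\]
Since $1/s\le C(r)p$ and $e^{-(t+p)}=\eps\mu(Q)/3$, this is the required bound.
\end{proof}

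\section{Many Alternatives}\label{sec:alt}
In this section we prove Theorem~\ref{thm:patterns}. The first step is a form of the pinning lemma~\cite{Montanari,RT}.

\begin{Lemma}\label{lem:pin}
Let $k\ge4r$ and $t>0$, and suppose that with probability at least $e^{-tk}$ no $E_R$ occurs. Then there is a set $V$ of at least $k/2$ alternatives, and a joint distribution of $(U_a)_{a\in V}$ under which almost surely no $E_R$ with $R\subset V$ occurs, whose marginals $\nu_a$ and $\nu_R$ satisfy
\[
\mathop{\rm avg}_{a\in V}\KL(\nu_a)\le6t,\qquad\mathop{\rm avg}_{R\subset V,\,|R|=r}\KL\Bigl(\nu_R\,\Big\|\,\bigotimes_{a\in R}\nu_a\Bigr)\le\frac{24r^2t}k .
\]
\end{Lemma}

\begin{proof}
Condition the points $U_a$ on the event that no $E_R$ occurs. Their joint law then has relative entropy at most $tk$. Let $a_1,\ldots,a_k$ be an independent uniform ordering of the alternatives. Let $d_j$ be the expected relative entropy of the law of $U_{a_j}$, given the ordering and $U_{a_1},\ldots,U_{a_{j-1}}$. The chain rule gives $\sum_jd_j\le tk$. Convexity and the symmetry of the ordering give $0\le d_1\le d_2\le\cdots\le d_k$.

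With $m=\lfloor k/2\rfloor$ we thus have $d_{m+1}\le2t$, and
\[
\sum_{j=0}^{m+1-r}(d_{j+r}-d_{j+1})\le(r-1)d_{m+1}\le2rt .
\]
The sum has at least $k/4$ terms. So for some $j\le k/2$ we have $d_{j+1}\le2t$ and $d_{j+r}-d_{j+1}\le8rt/k$.

Condition on $a_1,\ldots,a_j$ and on their points, and let $V$ consist of the other alternatives. The first average in the lemma has expectation $d_{j+1}\le2t$. Since $\KL(\nu_R\,\|\bigotimes_a\nu_a)=\KL(\nu_R)-\sum_{a\in R}\KL(\nu_a)$, the second has expectation
\[
\sum_{l=1}^r(d_{j+l}-d_{j+1})\le8r^2t/k .
\]
By Markov's inequality, with positive probability both are at most three times these bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Apply Lemma~\ref{lem:pin}. For $a\in V$, let $Q_a\subset[0,1]^n$ be the set where the density of $\nu_a$ is at least $1/2$. Then $\nu_a(Q_a)\ge1/2$, so~(\ref{eq:event}) gives $\mu(Q_a)\ge\frac14e^{-2\KL(\nu_a)}$. By Jensen's inequality,
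\begin{equation}\label{eq:Qbig}
\mathop{\rm avg}_{a\in V}\mu(Q_a)\ge\tfrac14e^{-12t}.
\end{equation}

Let $R\subset V$ be heavy, and let $Q_R=\bigcap_{a\in R}Q_a$. We have $\nu_R(E_R)=0$, and the product of the $\nu_a$ has density at least $2^{-r}$ on $Q_R^r$. So~(\ref{eq:event}) and Theorem~\ref{thm:hit} give
\[
\KL\Bigl(\nu_R\,\Big\|\,\bigotimes_{a\in R}\nu_a\Bigr)\ge\Bigl(\bigotimes_{a\in R}\nu_a\Bigr)(E_R)\ge2^{-r}\Bigl(\frac{\eps\mu(Q_R)}3\Bigr)^{C'p},
\]
where $C'=C'(r)\ge1$. A second application of Jensen's inequality yields
\begin{equation}\label{eq:Qsmall}
\mathop{\rm avg}_{R\subset V,\,|R|=r}1\{R\mbox{ is heavy}\}\,\mu(Q_R)\le\zeta:=\frac3\eps\Bigl(\frac{24r^22^rt}k\Bigr)^{1/(C'p)}.
\end{equation}

Now let $z$ be uniform in $[0,1]^n$, and put $B_z=\{a\in V:z\in Q_a\}$. By~(\ref{eq:Qbig}) and $t\ge1$,
\[
\E|B_z|\ge\tfrac18e^{-12t}k\ge2e^{-15t}k .
\]
Hence $|B_z|\ge e^{-15t}k$ with probability at least $e^{-15t}$. By~(\ref{eq:Qsmall}), the expected number of heavy subsets of $B_z$ is at most $\zeta k^r$. So for some $z$, the set $B=B_z$ has size at least $e^{-15t}k$ and has at most $\zeta e^{15t}k^r$ heavy subsets. If $c$ is small and $C$ is large, then $|B|\ge\sqrt k\ge r$, and the fraction of heavy $r$-subsets of $B$ is at most
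\[
r^r\zeta e^{15(r+1)t}\le r^r\exp\Bigl(p-\frac{\log k}{2C'p}+\frac{15(r+1)c\log k}p\Bigr)\le k^{-c/p}.
\]
The last assertion of the theorem follows by taking $t=(c/p)\log k$.
\end{proof}

\section{One Large Simple Set}\label{sec:large}
We now return to constitutions. The following theorem finds a single simple set. In its range it gives a better bound on the size of this set than Theorem~\ref{thm:main} does.

\begin{Theorem}\label{thm:large}
Let $0<\eps\le1/4$ and $p=\log(1/\eps)$. Let $k\ge e^{Cp^2}$ and $1\le t\le(c/p)\log k$. If $F$ is a constitution on $k$ alternatives satisfying
\begin{itemize}
\item IIA, and
\item $T(F)\ge e^{-tk}$,
\end{itemize}
then there is an $\eps$-simple set of at least $\eps e^{-18t}k$ alternatives.
\end{Theorem}

\begin{proof}
Put $\gamma=\eps/4$. Call a triple $R$ {\em regular} if $D(F_R,G)\le\gamma$ for some $G\in\F_3(n)$, and {\em irregular} otherwise. By Theorem~\ref{thm:keller}, an irregular triple has a paradox with probability more than $c_0\gamma^3$. Apply Theorem~\ref{thm:patterns} with $r=3$, with $E_R$ the event of a paradox on $R$, and with $c_0\gamma^3$ in place of $\eps$. Note that $\log(3/(c_0\gamma^3))=\Theta(p)$. For suitable $c$ and $C$ we get a set $B_0$ of
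\[
m\ge e^{-15t}k\ge\eps^{-20}
\]
alternatives, in which at most a $\delta:=\eps^{20}$ fraction of the triples are irregular. From now on we work inside $B_0$.

Call a pair $\{a,b\}$ {\em imposed} if $f^{a>b}$ is within distance $\gamma$ of a constant. That constant determines a winner of the pair. Say that the pair has {\em label} $(i,\pm)$ if $f^{a>b}$ is within distance $\gamma$ of $\pm x_i$. The label does not depend on the order of $a$ and $b$. The functions $\pm1,\pm x_1,\ldots,\pm x_n$ are at distance at least $1/2$ from each other, so a pair has at most one label and an imposed pair has none. By Theorem~\ref{thm:F3}, in every regular triple one of the following holds:
\begin{itemize}
\item The three pairs have the same label.
\item Two of the pairs are imposed, and their common member wins both or loses both.
\end{itemize}
We consider two cases.

\medskip\noindent{\em At most an $\eps/2$ fraction of the pairs are not imposed.}
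Form a tournament by directing each imposed pair from its winner to its loser, and all other pairs according to one arbitrary ranking. By the dichotomy above, no regular triple is cyclic. Lemma~\ref{lem:tour} then gives a ranking which disagrees with at most $6\eps^{10}m^2\le\frac\eps4\binom m2$ edges. If $G$ is the constant constitution with this ranking, then $d(F_{B_0},G)\le\eps/2+\eps/4+\gamma=\eps$. So $B_0$ is $\eps$-simple.

\medskip\noindent{\em More than an $\eps/2$ fraction of the pairs are not imposed.}
Then at least $\eps m/4$ alternatives lie in at least $\eps(m-1)/4$ such pairs each. One of them, say $a$, lies in at most $2\delta m^2/\eps$ irregular triples. Let $N$ be the set of $b$ for which $\{a,b\}$ is not imposed, so that $|N|\ge\eps m/5$. If $b,b'\in N$ and $\{a,b,b'\}$ is regular, then all three of its pairs have the same label.

Choose $b\in N$ such that $\{a,b,b'\}$ is irregular for at most $20\delta m/\eps^2\le\eps m/20$ elements $b'\in N$. The pair $\{a,b\}$ then has a label. Let $B$ be the set of $b'\in N$ for which $\{a,b'\}$ has this same label. We have
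\[
|B|\ge\eps m/10\ge\eps e^{-18t}k .
\]
A pair inside $B$ also has this label, unless it forms an irregular triple with $a$. There are at most $2\delta m^2/\eps\le\frac\eps2\binom{|B|}2$ such exceptions. If $G$ is the dictator named by the label, then $d(F_B,G)\le\eps/2+\gamma\le\eps$. So $B$ is $\eps$-simple.
\end{proof}

\section{Proof Concluded}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p=\log(1/\eps)>1$. For a nonempty set $W$ of alternatives, define $t_W$ by $T(F_W)=e^{-t_W|W|}$. We claim that $W$ contains an $\eps$-simple set $B$ with
\begin{equation}\label{eq:claim}
\log\frac{|W|}{|B|}\le C_1p\,(t_W+p),
\end{equation}
for an absolute constant $C_1$. Put $t'=\max(1,t_W)$. If $|W|\ge e^{Cp^2}$ and $t'\le(c/p)\log|W|$, the claim follows from Theorem~\ref{thm:large} applied to $F_W$. Otherwise $\log|W|\le\max(Cp^2,pt'/c)$, and a singleton will do.

Build the partition greedily, at each step removing a largest $\eps$-simple subset of the remaining alternatives. Number the alternatives $1,\ldots,k$ so that those removed later get smaller numbers. Let $m_j$ be the size of the class containing $j$. By construction, no $\eps$-simple subset of $\{1,\ldots,j\}$ has more than $m_j$ elements.

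For $l\ge0$ with $2^l\le k$, let $W_l$ be the set of integers in $(2^{l-1},2^l]$. If $2^l\le j<2^{l+1}$ and $j\le k$, then $W_l\subset\{1,\ldots,j\}$ and $|W_l|\ge j/4$. So~(\ref{eq:claim}) gives
\[
\log\frac k{m_j}\le\log\frac{4k}j+C_1p\,(t_{W_l}+p).
\]
Each $l$ is used for at most $2|W_l|$ values of $j$, and $\sum_j\log(4k/j)\le3k$. The sets $W_l$ are disjoint, so by IIA the outcomes on them are independent. Hence $T(F)\le\prod_lT(F_{W_l})$, which means that $\sum_l|W_l|\,t_{W_l}\le tk$. Summing over $j$, we obtain
\[
\sum_{j=1}^k\log\frac k{m_j}\le3k+2C_1p\,(t+p)\,k .
\]
The left side is $k$ times the entropy of the partition, so this proves~(\ref{eq:main}).
\end{proof}

\section{Tightness}\label{sec:tight}

\subsection{Weighted Majority}
Let $n\ge3$. Consider the neutral constitution in which voter $1$ decides each pair unless all the other voters oppose her:
\[
f(x)={\rm sgn}\bigl((n-2)x_1+x_2+\cdots+x_n\bigr).
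\]
The distance from $f$ to the set $\{\pm1,\pm x_1,\ldots,\pm x_n\}$ is $2^{1-n}$. So for $\eps\le1/8$ and $n=\lfloor\log_2(1/\eps)\rfloor$, the hypotheses of Corollary~\ref{cor:main} hold.

Replace each $U_a(1)$ by $1-U_a(1)$. Then the outcome is the ranking of voter $1$ whenever no two of the points are comparable in the coordinatewise order. The probability of this event was estimated by Brightwell~\cite{Brightwell}, and a crude bound is enough for us. Divide $[0,1]^n$ into $L^n$ equal cubes indexed by $\{1,\ldots,L\}^n$, where $L=\lceil(2nk)^{1/(n-1)}\rceil$. Some value of the sum of the indices is shared by at least $L^{n-1}/n\ge2k$ cubes. Points that lie in distinct cubes with the same sum are incomparable. Therefore, as $k\to\infty$,
\[
T(F)\ge(2nL)^{-k}=(k!)^{-(1+o(1))/(n-1)}.
\]
So the exponent in Corollary~\ref{cor:main} is optimal up to a constant factor. The same is then true of the coefficient of $t$ in~(\ref{eq:main}), and of the exponent in the last assertion of Theorem~\ref{thm:patterns}.

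If we take $L=\lceil k^{1/n}\rceil$ instead, then with probability tending to $1$ at least $k/2$ cubes are occupied. At least $k^{1-1/n}/(4n)$ of them have the same sum, and choosing one point from each gives a set with no paradox. So the exponent in Corollary~\ref{cor:agenda} also has the right form.

\subsection{Several Classes}
Let $n=3$, and split the alternatives into $L$ classes of equal size. Let voter $1$ decide the pairs inside a class, and let majority decide all other pairs. The outcome is transitive if, for every $j$, all utilities of the $j$th class lie in $((j-1)/L,j/L)$. Hence $T(F)\ge e^{-tk}$ with $t=3\log L$.

In a set of more than $2k/L$ alternatives, at least half of the pairs are decided by majority. The majority of three bits is at distance at least $1/4$ from every constant and every dictator. So for $\eps<1/8$ such a set is not $\eps$-simple, and every partition into $\eps$-simple sets has entropy at least $t/3-\log2$. Thus for fixed $\eps$ the linear dependence on $t$ in Theorem~\ref{thm:main} is correct throughout the range $1\ll t\le3\log k$.

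\subsection{A Thin Slab}
Let $r=2$, and let $E$ consist of the one profile in which all voters prefer the first alternative, so that $\eps=2^{-n}$. Let $Q=\{u:|\sum_iu(i)-n/2|\le\delta/2\}$. For fixed $n$ and $\delta\to0$, the measure of $Q$ is of order $\delta$. If two points of $Q$ induce the given profile, then they differ by at most $\delta$ in each coordinate. So the probability in Theorem~\ref{thm:hit} is $O(\delta^{n+1})$, and the exponent of $\mu(Q)$ must be at least $1+\log_2(1/\eps)$.

\section{Open Problems}
We end with three questions that the proof leaves open.
\begin{itemize}
\item What is the best constant in Corollary~\ref{cor:main}? In particular, is the weighted majority of Section~\ref{sec:tight} asymptotically the most likely to be transitive, among neutral constitutions at the same distance from the dictators?
\item Our bounds take effect at $k=\exp(C\log^2(1/\eps))$. Do they already hold when $k$ is polynomial in $1/\eps$?
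\item Tying a voter uses the fact that all alternatives have the same utility distribution. It would be interesting to extend Theorem~\ref{thm:main} to random utility models in which the alternatives differ in quality, or to the symmetric distributions considered in~\cite{MosselArrow}.
\end{itemize}

\end{document}
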